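\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\DT}{\textnormal{DT}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{A Maximal Inequality Yields a Short Analysis of Greedy for Decision Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textsc{Decision~Tree} asks for an adaptive testing strategy that identifies one of $n$ weighted hypotheses with as few tests as possible on average. Li, Liang, and Mussmann proved that the greedy algorithm has approximation ratio at most $\frac{12\log(1/p_{\min})}{\log C_{\OPT}}+\ln\frac{p_{\max}}{p_{\min}}$, where $C_{\OPT}$ is the optimal cost and $p_{\min},p_{\max}$ are the extreme weights.

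We give a short, self-contained proof of this theorem for all weights and all branching factors. It is a direct charging argument, and the only outside result it uses is Jensen's inequality. The constant $12$ becomes $5$, and becomes $4$ for uniform weights. The proof also removes the recursion on unresolved hypotheses from the subexponential time algorithm of the same authors, and lowers its ratio for uniform weights from $\frac{9.01}{\alpha}$ to $1+\frac4\alpha$.
\end{abstract}

\section{Introduction}

An instance of \textsc{Decision~Tree} consists of $n$ hypotheses, a probability distribution $p_1,\dots,p_n$ on them, and $m$ tests with $K$ possible answers each. The goal is to identify a random hypothesis using the smallest expected number of tests, denoted $C_{\OPT}$. The case of equal weights is called \textsc{Uniform~Decision~Tree}, and is already NP-hard \cite{HR76}.

The standard heuristic is the greedy algorithm, which always applies the test whose heaviest outcome is lightest. Kosaraju, Przytycka, and Borgstrom \cite{KPB99} showed that its ratio is $O(\log n)$ for uniform weights and binary tests, and conjectured that the truth is $O(\frac{\log n}{\log\log n})$. Li, Liang, and Mussmann \cite{LLM20} settled this by proving that, on every instance, the greedy cost $C_G$ satisfies
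\begin{equation}\label{eq:llm}
C_G\le\left(\frac{12\log(1/p_{\min})}{\log C_{\OPT}}+\ln\frac{p_{\max}}{p_{\min}}\right)C_{\OPT}.
\end{equation}

Their proof, the only one we know of, has many parts. It classifies the vertices of the greedy tree as balanced or imbalanced along a geometric sequence of scales, and bounds the balanced ones by entropy. At each scale it decomposes the imbalanced ones into chains. Each chain is then matched with a greedy run on an auxiliary instance of weighted \textsc{Min~Sum~Set~Cover}, so that the $4$-approximation theorem for that problem \cite{FLT04,GK11} applies. A second reduction, to \textsc{Set~Cover}, handles hypotheses of large weight. Recent simplified analyses for \textsc{Decision~Tree} \cite{ZN25,Szy26} concern other algorithms and give logarithmic ratios; see Section~\ref{sec:rel}.

\subsection{Our contributions}
\begin{itemize}
\item \textbf{Greedy algorithm.} We prove \eqref{eq:llm} in full generality, with a smaller constant, in four short lemmas. The proof has no scales, chains, entropy estimates, or auxiliary covering instances.
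\item \textbf{Subexponential time algorithm.} We deduce that one depth-limited exhaustive search, followed by the greedy algorithm, is a $(1+\frac4\alpha)$-approximation for \textsc{Uniform~Decision~Tree} that runs in time $m^{O(n^\alpha)}\poly(n)$.
\end{itemize}

\subsection{Techniques}
At each vertex of the greedy tree, the hypotheses that leave the majority branch pay for the test, at a common price per unit of weight. Our main idea is to summarize all the payments of a hypothesis by one number, the \emph{highest price} on its path. A telescoping product bounds the payments in terms of this number, and a maximal inequality shows that its mean is at most $4(C_{\OPT}+1)$.

Several ingredients come from earlier work. The prices, and the way the constant $4$ arises as $2\cdot2$, adapt the analysis of \textsc{Min~Sum~Set~Cover} by Feige, Lov\'asz, and Tetali \cite{FLT04}. The relevance of that problem was discovered in \cite{LLM20}, from which we also take the notion of a heavy hypothesis and the device of following majority answers down the optimal tree. Lemma~\ref{lem:heavy} is essentially their bound for heavy hypotheses, proved here directly by the classical set cover calculation \cite{Chv79}. Selecting topmost vertices, as in Lemma~\ref{lem:max}, is the usual proof of the dyadic Hardy--Littlewood and Doob maximal inequalities. The halving step in Lemma~\ref{lem:bill} is the familiar count of light edges in a heavy path decomposition.

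\subsection{Organization of paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the results. The greedy analysis is outlined in Section~\ref{sec:sketch} and carried out in Section~\ref{sec:proof}. Section~\ref{sec:subexp} treats the subexponential time algorithm. Sections~\ref{sec:rel} and~\ref{sec:conc} cover related work and open questions.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base $2$ logarithm. The hypotheses form the set $[n]=\{1,\dots,n\}$, with $n\ge2$. Their weights $p_h$ sum to $1$ and are positive, since otherwise \eqref{eq:llm} is vacuous. We put $p(S)=\sum_{h\in S}p_h$, and $\Pr$ and $\E$ refer to a hypothesis drawn from $p$. The tests are maps $\tau_1,\dots,\tau_m:[n]\to[K]$, and any two hypotheses differ on some test. We write $\DT(R)$ for the instances with $p_{\max}/p_{\min}\le R$.

In a \emph{decision tree}, each interior vertex carries a test and has one child per answer. Let $L(v)$ be the possibly empty set of hypotheses whose answers lead to $v$, and let $p(v)=p(L(v))$. The \emph{cost} of a tree is the expected depth of the leaf reached. The tree is \emph{complete} if $|L(v)|\le1$ at every leaf. Fix a complete tree $\T_{\OPT}$ of minimum cost $C_{\OPT}$, and let $d(h)$ be the depth of $h$ in it, so that $\E[d]=C_{\OPT}$.

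The \emph{greedy algorithm} makes $v$ a leaf if $|L(v)|\le1$. Otherwise it applies a test $\tau_j$ minimizing $\max_k p(L(v)\cap\tau_j^{-1}(k))$, with ties broken arbitrarily. Let $\T_G$ be any resulting tree and $C_G$ its cost. Each greedy test eliminates a hypothesis, so $1\le C_{\OPT}\le C_G<n\le1/p_{\min}$. If $C_{\OPT}=1$, bounds that divide by $\log C_{\OPT}$ are read as $+\infty$.

We use the function
\[
\varphi(x)=\frac{x-1}{\log x}=(\ln 2)\int_0^1x^s\,\mathrm{d}s\qquad(x\ge0),
\]
whose values at $0$ and $1$ are given by the integral. It is increasing and concave, because $x\mapsto x^s$ is for each $s\in(0,1]$.

\section{Our results}\label{sec:results}

\subsection{Greedy algorithm}
\begin{theorem}\label{thm:main}
Every greedy tree for every instance of \textsc{Decision~Tree} satisfies
\[
C_G\le\left(\frac{4\log(1/p_{\min})}{\log C_{\OPT}}+1+\ln\frac{p_{\max}}{p_{\min}}\right)C_{\OPT}.
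\]
If the weights are uniform, then $C_G\le\frac{4\log n}{\log C_{\OPT}}\,C_{\OPT}$.
\end{theorem}
Since $C_{\OPT}\le1/p_{\min}$, the first bound implies \eqref{eq:llm} with $5$ in place of $12$. For uniform weights, the constant in \cite{LLM20} is $6$, or $4+\varepsilon$ for large $n$.

\subsection{Subexponential time algorithm}
\begin{theorem}\label{thm:subexp}
Let $\alpha\in(0,1)$ and $R\ge1$. In time $m^{O(n^\alpha)}\poly(n)$, one can approximate $\DT(R)$ within a factor $2+\frac4\alpha+\log R$, and \textsc{Uniform~Decision~Tree} within a factor $1+\frac4\alpha$.
\end{theorem}
The corresponding ratios in \cite{LLM20} are $\frac{25}{\alpha}+\log R$ and $\frac{9+\varepsilon}{\alpha}$.

\section{Sketch of proof of Theorem~\ref{thm:main}}\label{sec:sketch}

\paragraph{Uniform weights.}
Suppose that a $1/x$ fraction of the hypotheses at a vertex leaves the majority branch. Charging each of them the price $x$ pays for the test. A hypothesis that pays $x$ also sees its set of candidates shrink by a factor of at least $x$, so the prices it pays have product at most $n$. If none exceeds $X$, their sum is at most about $\frac{X}{\log X}\log n$.

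At a vertex of price $x$, no test splits off more than a $1/x$ fraction of the hypotheses. About half of them therefore have depth at least $x/2$ in the optimal tree. Applied to the topmost vertices whose price exceeds a given threshold, this shows that $X$ has mean at most about $4C_{\OPT}$. Jensen's inequality then gives the theorem.

\paragraph{General weights.}
The second step can fail if one hypothesis outweighs what any test splits off. We leave such a hypothesis out of the price and let it pay for itself. While it does so, each test removes at least a $1/d(h)$ fraction of the weight of its competitors. This produces the term $1+\ln\frac{p_{\max}}{p_{\min}}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Notation}
In this section, $v$ ranges over the interior vertices of $\T_G$. For each $v$ and each test, fix an answer of largest weight within $L(v)$ and call it the test's \emph{majority answer at $v$}. The others are \emph{minority answers}. Let $L^-(v)$ consist of the hypotheses in $L(v)$ that give a minority answer to the test applied at $v$, and put $g(v)=p(L^-(v))$. The greedy rule says that
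\[
g(v)=\max_{j}\,\min_{k}\ p\bigl(L(v)\setminus\tau_j^{-1}(k)\bigr).
\]
This formula has three immediate consequences.
\begin{enumerate}
\item[(G1)] For any test, the hypotheses of $L(v)$ that give minority answers have total weight at most $g(v)$.
\item[(G2)] The value $g(v)$ does not increase as $v$ moves down the tree.
\item[(G3)] We have $g(v)\ge p_{\min}$, because some test splits $L(v)$.
\end{enumerate}

\begin{definition}
A hypothesis $h\in L(v)$ is \emph{heavy at $v$} if $p_h>g(v)$, and \emph{light at $v$} otherwise. Let $A(v)$ be the set of hypotheses light at $v$. The \emph{price} of $v$ and the \emph{highest price} of $h$ are
\[
x(v)=\frac{p(A(v))}{g(v)},\qquad X(h)=\max\{x(v):h\in A(v)\},
\]
where an empty maximum is $0$.
\end{definition}
Since $L^-(v)\subseteq A(v)$, we have $1\le x(v)\le X(h)$ whenever $h\in L^-(v)$.

\subsection{The basic argument}
Define the \emph{bill} of $h$ and its number of heavy steps by
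\[
B(h)=\sum_{v:\,h\in L^-(v)}x(v),\qquad N(h)=\#\{v: h\text{ is heavy at }v\}.
\]
The depth of $h$ in $\T_G$ is the number of $v$ at which it is light or heavy. As $p(A(v))=x(v)\,p(L^-(v))$, we get
\begin{equation}\label{eq:basic}
C_G=\sum_v p(A(v))+\E[N]=\E[B]+\E[N].
\end{equation}
The next lemma is all that we need to know about the optimal tree.

\begin{lemma}\label{lem:path}
The following hold for every $v$.
\begin{enumerate}
\item[(i)] For all real $t>0$, we have $p(\{h\in A(v):d(h)+1\le t\})\le t\,g(v)$.
\item[(ii)] If $h$ is heavy at $v$, then $p(v)-p_h\le d(h)\,g(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Walk from the root of $\T_{\OPT}$ to a leaf, answering each test with its majority answer at $v$. For $i\ge1$, let $D_i$ be the set of hypotheses of $L(v)$ that leave this path at its $i$th test. Let $D_0$ be the set of those that never leave it. Every $h\in D_i$ has $d(h)\ge i$. By (G1), $p(D_i)\le g(v)$ for $i\ge1$, and by completeness $|D_0|\le1$.

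It follows that $p(D_i\cap A(v))\le g(v)$ for all $i\ge0$. The hypotheses in (i) lie in the sets $D_i$ with $0\le i\le t-1$, and there are at most $t$ such indices. This proves (i). A heavy $h$ can lie only in $D_0$. In that case the path has $d(h)$ tests and $L(v)\setminus\{h\}=D_1\cup\dots\cup D_{d(h)}$, which proves (ii).
\end{proof}

\subsection{Bounding the cost of light hypotheses}
We first bound the bill by the highest price, and then bound the highest price on average.

\begin{lemma}\label{lem:bill}
For every $h$, we have $B(h)\le\bigl(1+\varphi(X(h))\bigr)\log\frac1{p_h}$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_k$ be the vertices with $h\in L^-(v_i)$. Along the path of $h$ in $\T_G$, the vertex weight decreases from $1$ to $p_h$. The step out of $v_i$ enters a minority child, whose weight is at most $p(v_i)/2$ and also at most $g(v_i)\le p(v_i)/x(v_i)$. Hence both $2^k$ and $\prod_ix(v_i)$ are at most $1/p_h$. Using $x=1+\varphi(x)\log x$ and $1\le x(v_i)\le X(h)$, we obtain
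\[
B(h)\le k+\varphi(X(h))\sum_{i=1}^k\log x(v_i)\le\bigl(1+\varphi(X(h))\bigr)\log\frac1{p_h}.\qedhere
\]
\end{proof}

\begin{lemma}[Maximal inequality]\label{lem:max}
We have $\E[X]\le4(C_{\OPT}+1)$.
\end{lemma}
\begin{proof}
Fix $t>0$. Let $V$ be the set of vertices that have price greater than $2t$ and have no proper ancestor with this property. The sets $A(v)$ for $v\in V$ are disjoint. Their union is $\{h:X(h)>2t\}$, because by (G2) the set $A(v)$ only shrinks as $v$ moves down the tree.

For $v\in V$ we have $t\,g(v)<p(A(v))/2$. By Lemma~\ref{lem:path}(i), hypotheses with $d(h)+1>t$ therefore make up at least half the weight of $A(v)$. Summing over $v\in V$ gives
\[
\Pr[X>2t]\le2\Pr[d+1>t].
\]
Integrating over $t>0$ gives $\frac12\E[X]\le2\,\E[d+1]$.
\end{proof}

\subsection{Bounding the cost of heavy hypotheses}
For uniform weights, (G3) shows that $N=0$, and this subsection can be skipped.

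\begin{lemma}\label{lem:heavy}
For every $h$, we have $N(h)\le d(h)\bigl(1+\ln\frac{p_h}{p_{\min}}\bigr)$.
\end{lemma}
\begin{proof}
To each $v$ at which $h$ is heavy, assign the interval
\[
I_v=\bigl(\,p(v)-p_h-g(v),\ \ p(v)-p_h\,\bigr].
\]
Every later vertex on the path of $h$ has weight between $p_h$ and $p(v)-g(v)$. So these intervals are disjoint and lie in $(0,\infty)$. By Lemma~\ref{lem:path}(ii), each $s\in I_v$ satisfies $s\le d(h)g(v)<d(h)p_h$. Together with (G3), this gives
\[
N(h)=\sum_{v:\,h\text{ heavy at }v}\int_{I_v}\frac{\mathrm{d}s}{g(v)}
\le\int_0^{d(h)p_h}\frac{\mathrm{d}s}{\max\{p_{\min},\,s/d(h)\}}.
\]
The range $s\le d(h)p_{\min}$ contributes $d(h)$, and the rest contributes $d(h)\ln\frac{p_h}{p_{\min}}$.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $F(c)=1+\varphi(4c+4)$. Jensen's inequality and Lemma~\ref{lem:max} give $\E[1+\varphi(X)]\le F(C_{\OPT})$. Substituting Lemmas~\ref{lem:bill} and~\ref{lem:heavy} into \eqref{eq:basic}, we find
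\begin{equation}\label{eq:concave}
C_G\le F(C_{\OPT})\log\frac1{p_{\min}}+\left(1+\ln\frac{p_{\max}}{p_{\min}}\right)C_{\OPT},
\end{equation}
and the last term can be dropped for uniform weights. It remains to check that
\begin{equation}\label{eq:F}
F(c)\le\frac{4c}{\log c}\qquad\text{for all }c>1.
\end{equation}
With $\ell=\log c$, we have $F(c)\le1+\frac{4c+3}{\ell+2}$. This is at most $\frac{4c}{\ell}$ exactly when $5\ell+\ell^2\le8c$, which holds because $8c=8e^{\ell\ln2}\ge(8\ln2)\ell+4(\ln2)^2\ell^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:subexp}}\label{sec:subexp}

The algorithm of \cite{LLM20} applies a depth-limited exhaustive search recursively. We use the same search, but the concavity of $F$ makes one application enough.

\subsection{Algorithm and runtime}
Let $b=\max\{\lceil n^\alpha\rceil,2^{14}\}$. Consider the trees of depth at most $b$ in which every leaf holding two or more hypotheses has depth exactly $b$. The algorithm finds a cheapest such tree $\T_0$, and completes it greedily below each of these leaves.

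To find $\T_0$, try every test at the root and solve each nonempty part with the depth budget reduced by one. Stop when the budget is $0$ or one hypothesis remains. A subproblem at depth $i$ is determined by a sequence of $i$ tests and any one of its hypotheses, so there are at most $nm^i$ of them. The total time is $m^b\poly(n,m)=m^{O(n^\alpha)}\poly(n)$.

\subsection{Approximation guarantee}
Cutting off $\T_{\OPT}$ at depth $b$ shows that $\T_0$ costs at most $C_{\OPT}$. We may therefore assume that $\T_0$ is not complete. Let $H_1,H_2,\dots$ be the sets of two or more hypotheses at its leaves, and let $\mu=\sum_ip(H_i)$. These leaves have depth $b$, so $b\mu\le C_{\OPT}$. Let $C_i$ be the optimal cost of the instance on $H_i$ with weights $p_h/p(H_i)$. The tree $\T_{\OPT}$ is complete for each of these instances, so $\sum_ip(H_i)C_i\le C_{\OPT}$. Since $F$ is increasing and concave, \eqref{eq:F} gives
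\[
\sum_ip(H_i)F(C_i)\le\mu\,F\!\left(\frac{C_{\OPT}}{\mu}\right)\le\frac{4C_{\OPT}}{\log(C_{\OPT}/\mu)}\le\frac{4C_{\OPT}}{\log b}.
\]
Each instance on $H_i$ belongs to $\DT(R)$ and has all weights at least $\frac1{nR}$. Applying \eqref{eq:concave} to each of them, and adding the cost of $\T_0$, bounds the approximation ratio by
\[
1+\frac{4\log(nR)}{\log b}+(1+\ln R)\le2+\frac4\alpha+\left(\frac27+\ln2\right)\log R\le2+\frac4\alpha+\log R.
\]
For uniform weights, $R=1$ and the term $1+\ln R$ is absent, which leaves $1+\frac4\alpha$.\qed

\section{Related Work}\label{sec:rel}

Logarithmic guarantees for greedy rules appear in \cite{KPB99,Das04,CPRS09,GB09,AH12}, under various assumptions on weights, test costs, and branching. With general weights, a ratio of $o(\log n)$ is NP-hard to achieve, and with uniform weights so is $4-\varepsilon$ \cite{CPRAM07}. Examples in \cite{LLM20} show that $\frac{\log n}{\log C_{\OPT}}$ is the right order for the greedy algorithm with uniform weights.

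Two recent papers share our aim of simplicity. Zhuo and Nagarajan \cite{ZN25} prove a ratio of $8(1+\ln n)$ for a different greedy rule. They too follow majority answers in the optimal tree and integrate a comparison of tail probabilities. Szyfelbein \cite{Szy26} selects tests in batches and obtains $O(\log n)$ ratios for the average and worst-case costs simultaneously. Both papers allow unequal test costs, which we do not, and neither gives a sublogarithmic ratio.

\section{Conclusion}\label{sec:conc}
We close with two questions.
\begin{enumerate}
\item What is the best constant in the uniform case of Theorem~\ref{thm:main} when $C_{\OPT}$ is polylogarithmic in $n$?
\item Theorem~\ref{thm:subexp} uses exhaustive search only to find $\T_0$. Can that step be approximated within a constant factor in polynomial time for uniform weights? This would give a polynomial time constant factor approximation for \textsc{Uniform~Decision~Tree}, answering a question of \cite{LLM20}.
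\end{enumerate}

\end{document}
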